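# On Maximal Correlation, Hypercontractivity, and Nonlocal Boxes that Cannot Be Distilled

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the nonlocal boxes which cannot be distilled form a set of positive volume, even among quantum boxes. Every isotropic box strictly between the local bound and the Popescu–Rohrlich box has a neighborhood in which no wiring, of any number of boxes and with shared randomness, increases the CHSH value. Two boxes in such a neighborhood can simulate each other from unlimited copies only if one is a relabeling of the other. The proof combines a stability theorem for maximal correlation under wirings with forward and reverse hypercontractivity.

## I. Introduction

Two parties who cannot communicate may hold any number of copies of a correlated resource and still be unable to produce one better copy. For a pair of random variables, the usual proofs of this use quantities that tensorize, such as maximal correlation [1] and the hypercontractivity ribbon [2]. Anantharam, Gohari, Kamath and Nair [3] explained geometrically how these two differ: the first is a second-order quantity, while the second also controls rare events. We use both to study resources that take inputs.

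**Definition 1.** A *box* is a conditional distribution of outputs $a,b\in\{\pm1\}$ given inputs $x,y\in\{0,1\}$ of the no-signaling form
$$P(a,b|x,y)=\tfrac14(1+aA_x+bB_y+abE_{xy}).$$
The distance between two boxes is the largest difference between their eight parameters. We put $\mathrm{CHSH}(P):=\sum_{x,y}(-1)^{xy}E_{xy}$. The *isotropic box* $\mathrm{PR}_\eta$ has $A_x=B_y=0$ and $E_{xy}=(-1)^{xy}\eta$. □

Local boxes have CHSH value at most $2$, and quantum boxes at most $2\sqrt2$. The box $\mathrm{PR}_\eta$ has value $4\eta$. It is local for $0\le\eta\le 1/2$ and quantum for $0\le\eta\le1/\sqrt2$.

**Definition 2.** Let Alice and Bob share boxes $P_1,\dots,P_n$. A *tree* for Alice uses each box once, choosing the next box and its input from the outputs seen so far. Her record $\mathbf a\in\{\pm1\}^n$ therefore determines her inputs $x_i(\mathbf a)$. A *strategy* is a tree together with a real function $f(\mathbf a)$. Bob's strategies $g$ are defined likewise, and his order need not agree with hers. The records have joint law
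$$p(\mathbf a,\mathbf b)=\prod_i P_i\big(a_i,b_i\,|\,x_i(\mathbf a),y_i(\mathbf b)\big).\tag{1}$$
A *deterministic wiring* consists of four $\pm1$-valued strategies $f_0,f_1,g_0,g_1$, each with its own tree. It produces the box with parameters $\mathbb Ef_x$, $\mathbb Eg_y$, $\mathbb E[f_xg_y]$. A *wiring* is a mixture of deterministic wirings, which accounts for private and shared randomness. □

A box $P$ with $\mathrm{CHSH}(P)>2$ is *undistillable* if no wiring of any number of copies of $P$ has a larger CHSH value. We will show in Theorem 2 that the undistillable boxes contain an open set around the whole segment $\{\mathrm{PR}_\eta:1/2<\eta<1\}$.

### A. Earlier work on distillation

Forster, Winkler and Wolf [4] found the first distillable boxes. Brunner and Skrzypczyk [5] distilled certain arbitrarily weak boxes all the way to $\mathrm{PR}_1$. Further protocols have enlarged the known distillable region [6], [7], [8].

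Exact impossibility results have centered on isotropic boxes. They cannot be distilled from two copies [9] or from other small numbers of copies [10], and Dukaric and Wolf [11] limited their distillation in the quantum range. Lang, Vértesi and Navascués [12] conjectured that they cannot be distilled at all. A preprint [13] had announced this, but [12] and [14] treat it as open, and we do not use it. The main result for unboundedly many copies is the following.

**Theorem 1** (Beigi and Gohari [14]). Without shared randomness, wirings cannot increase maximal correlation or shrink the hypercontractivity ribbon, where both are taken in the worst case over inputs. Even with shared randomness, $\mathrm{PR}_\eta$ is undistillable for $1/\sqrt2\le\eta<1$. □

Wang and Gohari [15] recently extended the monotonicity to matrix $\Phi$-ribbons.

The isotropic boxes form a line in an eight-dimensional polytope. Knowing that they are undistillable bounds the gain for a nearby box by a small quantity, but not by zero. It would still be possible for almost every nonlocal box to be slightly distillable. Our result rules this out.

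### B. Properties of wirings

We record three elementary facts.

*1) Partial histories.* Consider initial histories for Alice and Bob that use the sets of boxes $I$ and $J$. Their joint probability is the product of the factors in (1) over $I\cap J$ and of the appropriate marginals over $I\setminus J$ and $J\setminus I$. To see this, sum out Alice's remaining outputs from last to first, and then Bob's.

Hence each party's record has a law that depends only on that party's marginals. Also, given both histories before box $i$, the pair $(a_i,b_i)$ has law $P_i(\cdot,\cdot|x_i,y_i)$. All this holds for arbitrary finite input alphabets.

*2) Multi-affine form.* A *state* $\omega$ is a pair of distributions $\omega(\cdot|0),\omega(\cdot|1)$ on $\{\pm1\}$. To a strategy $f$ we associate
$$F(\omega_1,\dots,\omega_n):=\sum_{\mathbf a}f(\mathbf a)\prod_i\omega_i(a_i|x_i(\mathbf a)).$$
This is the mean of $f$ when the boxes are replaced by independent local devices $\omega_i$, and it is affine in each $\omega_i$. If $\pi_i$ is Alice's marginal of $P_i$, then $F(\pi_1,\dots,\pi_n)=\mathbb Ef$.

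By (1), $\mathbb E[f|\mathbf b]$ is $F$ evaluated at Alice's conditional states given $(y_i,b_i)$. The same holds for Bob, whose function we call $G$. Thus $\mathbb E[fg]=:\langle F,G\rangle$ is bilinear in $F$ and $G$.

*3) Innovations.* An *innovation at box $i$* is a function of Alice's history through box $i$ that has mean zero given her history before box $i$. A product of innovations at distinct boxes has mean zero, as one sees by splitting according to which of these boxes is used last.

Let $\xi_i$ be $a_i$, normalized to have conditional mean $0$ and conditional variance $1$. Define $\zeta_i$ similarly for Bob. The martingale expansions of $f$ and $g$ are
$$f=\mathbb Ef+\sum_id_i\xi_i,\qquad g=\mathbb Eg+\sum_ie_i\zeta_i.$$
Here $d_i$ and $e_i$ depend on the respective histories before box $i$, and $\sum_i\mathbb Ed_i^2=\operatorname{Var}f$. We write $\kappa_i$ for the conditional mean of $\xi_i\zeta_i$ given both histories.

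## II. Main Results

### A. An open set of undistillable boxes

A *relabeling* feeds a box the inputs $s_x,r_y$ in place of $x,y$ and multiplies its outputs by signs $\sigma_x,\tau_y$, subject to
$$\sigma_x\tau_y(-1)^{s_xr_y}=(-1)^{xy}\quad\text{for all }x,y.\tag{2}$$
Multiplying these four equations shows that $s_0\ne s_1$ and $r_0\neq r_1$. There are eight relabelings. They form a group of signed permutations of the parameters that fixes $\mathrm{PR}_\eta$ and preserves the CHSH value.

**Theorem 2.** For every $\eta\in(1/2,1)$ there are $\epsilon,c>0$ such that the following holds for all $n$. Let $P_1,\dots,P_n$ be boxes within distance $\epsilon$ of $\mathrm{PR}_\eta$, and let $\Pi$ be the convex hull of their relabelings. Then every box $R$ produced from them by a wiring satisfies
$$\mathrm{CHSH}(R)\le\max_i\mathrm{CHSH}(P_i)-c\,\operatorname{dist}(R,\Pi).\tag{3}$$
□

Say that $P$ *simulates* $R$ if $R$ is a limit of boxes produced by wirings of copies of $P$.

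**Corollary 1.** The following statements hold:

1. The undistillable boxes contain an open set, and so do the undistillable quantum boxes.
2. Two boxes within $\epsilon$ of $\mathrm{PR}_\eta$ simulate each other if and only if one is a relabeling of the other.
3. Let $P$ be within $\epsilon$ of $\mathrm{PR}_\eta$, and let $\ell$ be linear and $c$-Lipschitz. Among the boxes simulated by $P$, the Bell functional $\mathrm{CHSH}+\ell$ is maximized by a relabeling of $P$. □

*Proof.* The first claim in 1) follows from (3). For the second, note that the quantum set is convex, contains $\mathrm{PR}_{1/\sqrt2}$, and has $\mathrm{PR}_0$ in its interior. So $\mathrm{PR}_\eta$ is an interior point of it for $1/2<\eta<1/\sqrt2$.

For 2), mutual simulation forces equal CHSH values. By (3), each box then lies in the convex hull of the relabelings of the other. Relabelings preserve the Euclidean norm, so strict convexity of that norm finishes the argument. The converse is clear.

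For 3), apply (3) and compare $R$ with its nearest point in $\Pi$. ∎

We prove Theorem 2 in three stages. Section II-B gives four inequalities for wirings. Section II-C shows that a nearly optimal wiring is close to a relabeling of one box. Section II-D shows that such a wiring does no better than that box.

### B. Four inequalities for wirings

Fix $\eta\in(1/2,1)$, and let all boxes be within a small distance $\epsilon$ of $\mathrm{PR}_\eta$. Put
$$\theta:=\frac{\eta+\epsilon+\epsilon^2}{(1-\epsilon)^2}\in(1/2,1).$$
Write $P_i=U_i+\theta C_i$, where $U_i$ is the product of the marginals of $P_i$. Each box satisfies
$$|E_{xy}-A_xB_y|\le\theta(1-|A_x|)(1-|B_y|).$$
It follows that $U_i\pm C_i$ are boxes with the same marginals as $P_i$, and that $|\kappa_i|\le\theta$.

**Theorem 3.** There are $\lambda>1/2$ and $K<\infty$, depending only on $\eta$, such that the following statements hold for all sufficiently small $\epsilon$.

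1. The box $R$ produced by a deterministic wiring satisfies
$$\mathrm{CHSH}(R)\le2+(4\theta-2)\sqrt{\operatorname{Var}f_0\operatorname{Var}f_1}.$$
The same holds with $g_0,g_1$ in place of $f_0,f_1$.
2. All strategies satisfy $|\operatorname{Cov}(f,g)|\le\theta\sqrt{\operatorname{Var}f\operatorname{Var}g}$. If both variances are at most $1$ and $\operatorname{Cov}(f,g)\ge\theta(1-\delta)$, then
$$\Big|\operatorname{Cov}(f,g)-\sum_i\mathbb E[d_ie_i\kappa_i]\Big|\le\frac{2\sqrt{2\delta}}{\theta^{-2}-1}.\tag{4}$$
3. For any two trees and any events $\mathcal A,\mathcal B$ determined by the respective records, $\mathbb P(\mathcal A\cap\mathcal B)\le(\mathbb P(\mathcal A)\mathbb P(\mathcal B))^\lambda$.
4. For the same events, $\mathbb P(\mathcal A\cap\mathcal B)\ge(\mathbb P(\mathcal A)\mathbb P(\mathcal B))^K$. □

*Proof of 1).* We couple Bob to two copies of Alice. Let $q_i^{y,b}$ be Alice's state in the box $U_i+C_i$ given Bob's input $y$ and output $b$. Its average over $b$ is $\pi_i$. The corresponding state in $P_i$ is $\theta q_i^{y,b}+(1-\theta)\pi_i$.

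Run one of Bob's trees. When it feeds $y$ to box $i$, draw $\beta,\beta'$ from his marginal $P_i(\cdot|y)$. Make them identical with probability $\rho:=2\theta-1$ and independent otherwise. Let $b_i$ be one of the two, chosen by a fair coin, and set
$$\omega_i:=q_i^{y,\beta},\qquad\omega_i':=q_i^{y,\beta'}.$$
The pair $(b_i,\beta)$ is identical with probability $\theta$ and independent otherwise, and so is $(b_i,\beta')$. Given $\mathbf b$, the pairs $(\omega_i,\omega_i')$ are independent across $i$. Each state has as its conditional mean Alice's conditional state in $P_i$. So $u:=F_0(\omega_1,\dots,\omega_n)$ and $u':=F_1(\omega_1',\dots,\omega_n')$ satisfy
$$\mathbb E[gu]=\mathbb E[gf_0],\qquad\mathbb E[gu']=\mathbb E[gf_1].$$

Let $M_k$ be $F_0$ evaluated at $\omega_i$ for the first $k$ boxes that Bob uses and at $\pi_i$ for the others. Define $M_k'$ in the same way from $F_1$ and $\omega_i'$. By multi-affinity these are martingales in Bob's order, whatever orders Alice's trees use.

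Their increments have the form $\phi(\beta)$ and $\phi'(\beta')$, where $\phi,\phi'$ have mean zero and are determined by the past. Given the past,
$$\mathbb E[\phi(\beta)\phi'(\beta')]=\rho\,\mathbb E[\phi(\beta)\phi'(\beta)].$$
Sum over $k$ and apply Cauchy–Schwarz. Since $|u|,|u'|\le1$, we get
$$\big|\mathbb E[uu']-\mathbb Ef_0\,\mathbb Ef_1\big|\le\rho\sqrt{\operatorname{Var}f_0\operatorname{Var}f_1}.\tag{5}$$

For $g=\pm1$ we have $g(u\pm u')\le1\pm uu'$ pointwise. Use the upper sign with $g_0$ and its tree, and the lower sign with $g_1$ and its tree. When we add the two bounds and apply (5), the terms $\mathbb Ef_0\mathbb Ef_1$ cancel. This proves the claim, and the version for Bob follows by symmetry. ∎

*Proof of 2).* Assume that $f$ and $g$ are centered. Let $z_1,\dots,z_n$ be independent signs of mean $\theta$, and given $\mathbf z$ let box $i$ be $U_i+z_iC_i$. This reproduces the law (1). Moreover, $\mathbf z$ is independent of $\mathbf a$, and it is also independent of $\mathbf b$. Define
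$$\hat f:=\sum_iz_id_i\xi_i,\qquad\hat g:=\sum_jz_je_j\zeta_j.$$
Then $\|\hat f\|_2=\|f\|_2$ and $\|\hat g\|_2=\|g\|_2$.

The function $\mathbb E[d_i\xi_ie_j\zeta_j|\mathbf z]$ is affine in each coordinate of $\mathbf z$. It vanishes at $z_i=0$, because box $i$ is then a product and we may sum over $a_i$ in the partial-history formula. It likewise vanishes at $z_j=0$. Hence it is divisible by $z_i$, and by $z_iz_j$ when $i\ne j$.

Put $h:=\mathbb E[fg]$ and $D:=\sum_i\mathbb E[d_ie_i\kappa_i]$. Using $z_i^2=1$ and $\mathbb Ez_i=\theta$, we obtain
$$\mathbb E[\hat fg]=\mathbb E[f\hat g]=\frac h\theta,\qquad\mathbb E[\hat f\hat g]=D+\frac{h-D}{\theta^2}.$$
The first identity and Cauchy–Schwarz give the covariance bound. Under the further hypotheses, it also gives $\|\hat f-g\|_2\le\sqrt{2\delta}$ and $\|\hat g-f\|_2\le\sqrt{2\delta}$. Therefore
$$|h-D|(\theta^{-2}-1)=\big|\mathbb E[\hat f\hat g]-\mathbb E[gf]\big|\le2\sqrt{2\delta}.\qquad∎$$

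*Proof of 3).* Let $T_r\phi:=r\phi+(1-r)\mathbb E\phi$, on a finite probability space whose atoms have mass at least $1/4$. The general hypercontractivity theorem [16, Ch. 10] states that
$$\|T_r\phi\|_2\le\|\phi\|_{q/(q-1)}\quad\text{if }q>2\text{ and }0\le r\le(q-1)^{-1/2}4^{1/q-1/2}.$$
For small $\epsilon$ we have $\theta\le(1+\eta)/2$. So we can choose $q>2$, depending only on $\eta$, for which $r=\sqrt\theta$ is allowed. Put $\lambda:=1-1/q$. The pair $(\beta,b_i)$ from the proof of 1) then satisfies, for $\phi,\psi\geq 0$,
$$\mathbb E[\phi(\beta)^\lambda\psi(b_i)^\lambda]=\mathbb E\big[T_{\sqrt\theta}(\phi^\lambda)\,T_{\sqrt\theta}(\psi^\lambda)\big]\le(\mathbb E\phi)^\lambda(\mathbb E\psi)^\lambda.$$

Form the martingale $M_k$ from the strategy $1_{\mathcal A}$. Let $N_k$ be the probability of $\mathcal B$ given Bob's first $k$ outputs. The last inequality shows that $(M_kN_k)^\lambda$ is a supermartingale. Since $M_n,N_n\in[0,1]$,
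$$\mathbb P(\mathcal A\cap\mathcal B)=\mathbb E[M_nN_n]\le\mathbb E[(M_nN_n)^\lambda]\le(M_0N_0)^\lambda.\qquad∎$$

*Proof of 4).* We may assume that both events have positive probability. All entries of all boxes are at least $\mu:=(1-\eta)/8$.

Conditioning Alice's record on $\mathcal A$ shifts the mean of $a_i$, given her history, by some amount $\alpha_i$. Conditioning Bob's record on $\mathcal B$ similarly gives shifts $\alpha_i'$. On histories of conditional probability zero, take the shift to be zero.

For each pair of histories before box $i$, define a law $Q_i$ with the shifted means. If $|\alpha_i|+|\alpha_i'|\le\mu$, take
$$Q_i(a,b):=P_i(a,b|x_i,y_i)+\tfrac14(\alpha_ia+\alpha_i'b).$$
Otherwise take the product law. In the first case bound the relative entropy by the $\chi^2$ divergence, and in the second by $\ln(1/\mu)$. Either way,
$$D(Q_i\|P_i)\le K'(\alpha_i^2+\alpha_i'^2)$$
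with $K'$ depending only on $\mu$.

If we regard the histories as inputs, each $Q_i$ is no-signaling. Wire the $Q_i$ along the given trees. The resulting law $Q$ has the two conditioned laws as its marginals, so it is supported on $\mathcal A\cap\mathcal B$. By Section I-B.1, Pinsker's inequality and the chain rule for each marginal,
$$\ln\frac1{\mathbb P(\mathcal A\cap\mathcal B)}\le D(Q\|p)=\sum_i\mathbb E_QD(Q_i\|P_i)\le2K'\ln\frac1{\mathbb P(\mathcal A)\mathbb P(\mathcal B)}.\qquad∎$$

*Remarks:*

- Coupling one party to two copies of the other is the idea behind no-signaling monogamy [17], [18]. Here the two copies need not be no-signaling from Bob. Inequality (5) bounds how much he can influence them.
- Part 3) and the first assertion of part 2) are instances of Theorem 1. The stability estimate (4) is the addition that we need.
- Part 4) is a reverse hypercontractive inequality of the type in [19]. Its proof adapts the relative entropy approach of [20] to wirings.

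### C. Stability of nearly optimal wirings

**Theorem 4.** For every $\eta\in(1/2,1)$ and $\gamma>0$ there is $\epsilon>0$ with the following property. Suppose that all boxes are within $\epsilon$ of $\mathrm{PR}_\eta$, and that a deterministic wiring has CHSH value at least $4\eta-\epsilon$. Then there are an index $t$ and a relabeling $(s,r,\sigma,\tau)$ such that, for all $x$ and $y$,
$$\mathbb P(x_t=s_x,\ f_x=\sigma_xa_t)\ge1-\gamma,\qquad\mathbb P(y_t=r_y,\ g_y=\tau_yb_t)\ge1-\gamma.$$
□

*Proof.* We write $o(1)$ for quantities that tend to zero with $\epsilon$, uniformly in $n$, the boxes and the wiring. Note that $\theta=\eta+o(1)$.

*Step 1: all four correlations are nearly maximal.* Since $\eta>1/2$, Theorem 3.1 forces all four variances to be $1-o(1)$. So all four means are $o(1)$. By Theorem 3.2, each of the four terms of the CHSH sum is at most $\eta+o(1)$. Hence each equals $\eta+o(1)$.

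Fix $x,y$, and put $f:=f_x$ and $g:=(-1)^{xy}g_y$. By (4),
$$\sum_i\mathbb E[d_ie_i\kappa_i]=\eta+o(1).\tag{6}$$
Since $|\kappa_i|\le\theta$, it follows that $\sum_i\mathbb E|d_i||e_i|\ge1-o(1)$.

*Step 2: the increments have nearly constant size.* Put $u_i:=\mathbb E|d_i|$ and $v_i:=\mathbb E|e_i|$. Apply the covariance bound of Theorem 3.2 to the strategies $|d_i|$ and $|e_i|$. This gives
$$\mathbb E|d_i||e_i|\le u_iv_i+\tfrac\theta2\big(\operatorname{Var}|d_i|+\operatorname{Var}|e_i|\big).$$
Sum over $i$, and use $\sum_i\mathbb Ed_i^2\le1$ and $\sum_i\mathbb Ee_i^2\le1$. We find
$$\sum_i(u_i-v_i)^2+(1-\theta)\sum_i\big(\operatorname{Var}|d_i|+\operatorname{Var}|e_i|\big)=o(1).\tag{7}$$
In particular $\sum_iu_i^2=1-o(1)$.

*Step 3: one box dominates.* This step adapts the Friedgut–Kalai–Naor argument [21]. Let $\tilde\xi_i:=\operatorname{sgn}(d_i)\xi_i$, with $\operatorname{sgn}0:=1$, and let $L:=\sum_iu_i\tilde\xi_i$. By (7), $\|f-L\|_2=o(1)$. Put
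$$Y:=L^2-\sum_iu_i^2\xi_i^2=\sum_{i\ne j}u_iu_j\tilde\xi_i\tilde\xi_j.$$
We have $f^2=1$, and $\xi_i^2=1+o(1)$ pointwise. Hence $\mathbb E|Y|=o(1)$.

Since $|\tilde\xi_i|\le2$, Hoeffding's lemma applied along Alice's tree gives $\mathbb Ee^{sL}\le e^{2s^2}$ for all real $s$. So $\mathbb EY^4$ is bounded by an absolute constant, and Hölder's inequality yields
$$\mathbb EY^2\le(\mathbb E|Y|)^{2/3}(\mathbb EY^4)^{1/3}=o(1).$$
Both $\tilde\xi_i$ and $\xi_i^2-1$ are innovations at box $i$. Expanding $Y^2$ therefore gives
$$\mathbb EY^2=2\sum_{i\ne j}u_i^2u_j^2.$$
It follows that $\sum_iu_i^4=1-o(1)$, so $u_t=1-o(1)$ for some $t$. By (7), $v_t=1-o(1)$ as well. The index $t$ is determined by $f_x$ alone and also by $g_y$ alone. It is therefore the same for all four pairs $(x,y)$.

The boxes other than $t$ contribute $o(1)$ to each variance, and $|d_t|,|e_t|$ are within $o(1)$ of $1$ in $L^2$. Define Alice's *plan* on input $x$ to be the random pair $(S_x,\Sigma_x)$, consisting of her input to box $t$ and the sign of the coefficient $d_t$ of $f_x$. Define Bob's plan $(R_y,\Theta_y)$ from $g_y$ in the same way. Then, with probability $1-o(1)$,
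$$f_x=\Sigma_xa_t,\qquad g_y=\Theta_yb_t.$$
Since $\kappa_t=(-1)^{S_xR_y}\eta+o(1)$, equation (6) also gives
$$\mathbb P\big(\Sigma_x\Theta_y(-1)^{S_xR_y}\ne(-1)^{xy}\big)\le\delta_0\tag{8}$$
for all $x,y$ and some positive $\delta_0=o(1)$.

*Step 4: the plans are nearly constant.* Call a value of a plan *frequent* if it has probability at least $\delta_0^{1/(3K)}$. Each plan has four possible values, so at least one is frequent.

By Theorem 3.4, a frequent value for Alice and a frequent value for Bob occur together with probability at least $\delta_0^{2/3}>\delta_0$. By (8), every choice of one frequent value for each of the four plans satisfies (2).

In a solution of (2), any three of the plans determine the fourth. Indeed, $s_0\ne s_1$ and $r_0\ne r_1$ determine the missing input, and (2) then determines the missing sign. So each plan has exactly one frequent value, which it takes with probability $1-o(1)$. These four values form the required relabeling. ∎

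### D. Proof of Theorem 2

The function $\mathrm{CHSH}(R)+c\operatorname{dist}(R,\Pi)$ is convex in $R$, so it is enough to treat deterministic wirings.

Choose $\gamma>0$ so that $36\delta^{2\lambda}\le\delta/2$ for all $0\le\delta\le4\gamma$. This is possible because $\lambda>1/2$. Let $\epsilon_1$ be the radius given by Theorem 4 for this $\gamma$. Decrease it if necessary so that Theorem 3 applies and $2\eta-4\epsilon_1\ge1+\epsilon_1$. Set
$$\epsilon:=\epsilon_1/8,\qquad c:=\min\{1/6,\epsilon_1/4\}.$$

Suppose first that $\mathrm{CHSH}(R)<4\eta-\epsilon_1$. Then (3) holds, because $\mathrm{CHSH}(P_i)\ge4\eta-\epsilon_1/2$ and all distances are at most $2$.

Otherwise Theorem 4 applies. After relabeling box $t$, we may assume that the relabeling it provides is the identity. Define
$$\delta_x:=\mathbb P(x_t\ne x\text{ or }f_x\ne a_t),$$
and define $\delta_y'$ similarly for Bob. Let $\delta\le4\gamma$ be the sum of these four numbers. Let $F_x^\circ$ be the multi-affine form of the strategy that feeds $x$ to box $t$ and outputs $a_t$. Define $G_y^\circ$ likewise. Then
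$$\begin{aligned}\mathrm{CHSH}(R)-\mathrm{CHSH}(P_t)=\sum_{x,y}(-1)^{xy}\Big[&\langle F_x-F_x^\circ,G_y^\circ\rangle+\langle F_x^\circ,G_y-G_y^\circ\rangle\\&+\langle F_x-F_x^\circ,G_y-G_y^\circ\rangle\Big].\end{aligned}\tag{9}$$

*A deviation by one party loses at first order.* Evaluate $F_x$ at $\pi_i$ for all $i\ne t$, and at a state with means $(\mu_0,\mu_1)$ for box $t$. The result has the form $w_0+w_1\mu_x+w_2\mu_{1-x}$. It is bounded by $1$ on $[-1,1]^2$, so $|w_0|+|w_1|+|w_2|\le1$. In terms of the parameters of $P_t$,
$$\langle F_x,G_y^\circ\rangle=w_0B_y+w_1E_{xy}+w_2E_{1-x,y}.$$
We have $\sum_y(-1)^{xy}E_{xy}\ge2\eta-2\epsilon$. The corresponding signed sums of $B_y$ and of $E_{1-x,y}$ are at most $2\epsilon$ in absolute value. Hence
$$\sum_y(-1)^{xy}\langle F_x-F_x^\circ,G_y^\circ\rangle\le-(2\eta-4\epsilon)(1-w_1).$$

To estimate $w_1$, replace box $t$ by a table $(X_0,X_1)$ of independent fair signs, and call the resulting law $\mathbb P'$. Then $w_1=\mathbb E'[f_xX_x]$. On the event $x_t\ne x$, the output $f_x$ is independent of $X_x$. Therefore
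$$1-w_1=\mathbb P'(x_t\ne x)+2\,\mathbb P'(x_t=x,\ f_x\ne a_t)\ge\frac{\delta_x}{1+\epsilon}.$$
The last step holds because the true law of Alice's record has density at most $1+\epsilon$ with respect to $\mathbb P'$.

The same argument applies to Bob. By the choice of $\epsilon_1$, the first two terms in (9) contribute at most $-\delta$ in total.

*Simultaneous deviations are of higher order.* We can write $F_x-F_x^\circ$ as the difference of the multi-affine forms of two strategies.

- The first uses Alice's original tree and outputs $f_x-a_t1\{x_t=x\}$.
- The second follows that tree until box $t$, and then feeds $x$ to box $t$. It outputs $a_t$ if the original tree would have fed $1-x$, and outputs $0$ otherwise.

These outputs are bounded by $2$ and $1$ respectively. Each is supported on an event of probability at most $\delta_x$. Decompose $G_y-G_y^\circ$ in the same way, and apply Theorem 3.3 to the four resulting pairs. We obtain
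$$|\langle F_x-F_x^\circ,G_y-G_y^\circ\rangle|\le9(\delta_x\delta_y')^\lambda\le9\delta^{2\lambda}.$$
Substituting into (9) gives
$$\mathrm{CHSH}(R)-\mathrm{CHSH}(P_t)\le-\delta+36\delta^{2\lambda}\le-\delta/2.$$

The same decomposition shows that every parameter of $R$ is within $3\delta$ of the corresponding parameter of $P_t$. So $\operatorname{dist}(R,\Pi)\le3\delta$, and (3) follows. ∎

*Remarks:*

- The last step rests on the distinction drawn in [3]. Maximal correlation bounds the effect of simultaneous rare deviations only by a constant times $\delta$, which is the same order as the loss. Hypercontractivity bounds it by a constant times $\delta^{2\lambda}$.
- Taking every $P_i=\mathrm{PR}_\eta$ gives the conjecture of [12] as the special case on the center line.
- The radius $\epsilon$ must tend to zero as $\eta\to1$, because the distillable boxes of [5] accumulate at $\mathrm{PR}_1$.

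## III. Conclusion

We showed that undistillable nonlocality survives arbitrary small perturbations of an isotropic box, and so occupies positive volume in both the no-signaling and the quantum sets. In this region, unlimited copies do not merge any boxes other than relabelings. A complete set of invariants for mutual simulation must therefore resolve all eight parameters.

The radius given by our proof is effective but small, and we have not computed it. The exact boundary of the undistillable set remains open.

## References

[1] H. S. Witsenhausen, "On sequences of pairs of dependent random variables," *SIAM J. Appl. Math.* 28, 1975.

[2] R. Ahlswede and P. Gács, "Spreading of sets in product spaces and hypercontraction of the Markov operator," *Ann. Probab.* 4, 1976.

[3] V. Anantharam, A. Gohari, S. Kamath and C. Nair, "On maximal correlation, hypercontractivity, and the data processing inequality studied by Erkip and Cover," arXiv:1304.6133.

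[4] M. Forster, S. Winkler and S. Wolf, "Distilling nonlocality," *Phys. Rev. Lett.* 102, 2009.

[5] N. Brunner and P. Skrzypczyk, "Nonlocality distillation and postquantum theories with trivial communication complexity," *Phys. Rev. Lett.* 102, 2009.

[6] J. Allcock, N. Brunner, N. Linden, S. Popescu, P. Skrzypczyk and T. Vértesi, "Closed sets of non-local correlations," arXiv:0908.1496.

[7] G. Eftaxias, M. Weilenmann and R. Colbeck, "Advantages of multi-copy nonlocality distillation and its application to minimizing communication complexity," arXiv:2206.02817.

[8] S. G. Naik et al., "Distilling nonlocality in quantum correlations," *Phys. Rev. Lett.* 130, 2023.

[9] A. J. Short, "No deterministic purification for two copies of a noisy entangled state," *Phys. Rev. Lett.* 102, 2009.

[10] M. Forster, "Bounds for nonlocality distillation protocols," *Phys. Rev. A* 83, 2011.

[11] D. Dukaric and S. Wolf, "A limit on non-locality distillation," arXiv:0808.3317.

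[12] B. Lang, T. Vértesi and M. Navascués, "Closed sets of correlations: answers from the zoo," *J. Phys. A* 47, 2014.

[13] "Isotropic non-locality cannot be distilled," preprint, arXiv:1108.0537.

[14] S. Beigi and A. Gohari, "Monotone measures for non-local correlations," *IEEE Trans. Inf. Theory* 61, 2015.

[15] C. Wang and A. Gohari, "Matrix Φ-entropic measures of dependence," arXiv:2610.29576.

[16] R. O'Donnell, *Analysis of Boolean Functions*, Cambridge University Press, 2014.

[17] Ll. Masanes, A. Acín and N. Gisin, "General properties of nonsignaling theories," *Phys. Rev. A* 73, 2006.

[18] B. Toner, "Monogamy of non-local quantum correlations," *Proc. R. Soc. A* 465, 2009.

[19] E. Mossel, K. Oleszkiewicz and A. Sen, "On reverse hypercontractivity," *Geom. Funct. Anal.* 23, 2013.

[20] S. Kamath, "Reverse hypercontractivity using information measures," *Proc. Allerton Conf.*, 2015.

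[21] E. Friedgut, G. Kalai and A. Naor, "Boolean functions whose Fourier transform is concentrated on the first two levels," *Adv. Appl. Math.* 29, 2002.
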